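\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fct}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fomod}{\ensuremath{\mathsf{FO{+}Mod}}}
\newcommand{\Reg}{\ensuremath{\mathbf{Reg}}}
\newcommand{\Arb}{\ensuremath{\mathbf{Arb}}}
\newcommand{\Lb}{\ensuremath{\mathbf{L}}}
\newcommand{\F}{\ensuremath{\mathbb{F}}}
\newcommand{\inv}{^{-1}}

\title{Straubing's conjecture for numerical predicates\\ under one counting quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Straubing's conjecture predicts that arbitrary numerical predicates do not help first-order logic with modular quantifiers to define regular languages: the order and the modular predicates should always suffice. It is open for every modulus that is not a prime power.

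We prove the conjecture for the sentences in which each non-regular predicate lies in the scope of at most one modular quantifier, both when all moduli are allowed and for the modulus~6. First-order quantifiers are unrestricted, and so are the modular quantifiers of subformulas that use only regular predicates. When all moduli are allowed, the exceptional quantifier may even be a majority quantifier. We also solve the covering problem for group languages in first-order logic with arbitrary numerical predicates and non-nested counting quantifiers. The proofs rely on the planar case of a recent theorem of OpenAI on the asymptotic spectrum of tensors.
\end{abstract}

\section{Introduction}

\paragraph{Context.}
A logic on words may be strengthened with \emph{numerical predicates}, that is, relations on positions which ignore the letters. Place, Ramanathan and Weil~\cite{PRW19} studied one such enrichment, by the modular predicates. They showed that it preserves the decidability of separation and covering for many fragments of first-order logic with successor.

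The modular predicates owe their special status to a theorem of Barrington, Compton, Straubing and Th\'erien~\cite{BCST92}. If a regular language is first-order definable with \emph{arbitrary} numerical predicates, then it is first-order definable with the order and the modular predicates. \emph{Straubing's conjecture}~\cite{BCST92,Str94} asserts that this remains true in the presence of quantifiers that count modulo~$m$. It is the central question linking logic on words to circuit complexity. Its version in which all moduli are allowed is equivalent to $\mathsf{ACC}^0\neq\mathsf{NC}^1$.

\paragraph{State of the art.}
When $m$ is a prime power, the conjecture follows from the lower bounds of Razborov and Smolensky~\cite{Raz87,Smo87}. The first open case is $m=6$. Partial results for such moduli restrict either the predicates or the sentences. Roy and Straubing~\cite{RS07} treat the predicates definable from addition. For arbitrary predicates, there are lower bounds for particular circuits of depth two or three~\cite{BST90,KP97,CW09} and for circuits with few counting gates~\cite{CH05}. They do not apply to sentences with unrestricted first-order quantification on both sides of a counting quantifier. For majority quantifiers, these sentences give circuits of majority-depth one, in the terminology of Maciel and Th\'erien~\cite{MT98}.

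A new tool appeared in November 2026, when OpenAI~\cite{OAI26} constructed points of the asymptotic spectrum of tensors from Euclidean geometry. It has already produced several lower bounds~\cite{LZ26,Tom26}. Moreover, the rigidity of the Walsh--Hadamard matrix has been used to separate the communication classes $\mathsf{PH}^{cc}$ and $\mathsf{PSPACE}^{cc}$~\cite{Sep26}, a route proposed by Razborov~\cite{Raz89}. This is the closest work to the present paper. Rigidity gives lower bounds for circuits whose counting gates read the input directly. It does not apply as such when they read first-order formulas, since one such gate can compute an inner product.

\paragraph{Contribution.}
Call a sentence with modular quantifiers \emph{shallow} if each occurrence of a predicate other than the letters, the order and the modular predicates lies in the scope of at most one modular quantifier. We prove the following.
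\begin{enumerate}
\item Straubing's conjecture holds for shallow sentences when all moduli are allowed. The exceptional quantifier may be any counting quantifier, such as majority, and quantifiers modulo one fixed prime may be used freely above it.
\item It also holds for shallow sentences of modulus $2q^b$, where $q$ is an odd prime, and in particular for the modulus~6.
\item Covering is decidable, on inputs made of group languages, for first-order logic with arbitrary numerical predicates and non-nested counting quantifiers. The order and the modular predicates always suffice to build a cover.
\end{enumerate}
All three results come from one lower bound, for constant-depth circuits with a layer of symmetric gates of subquadratic fan-in at an arbitrary depth (Theorem~\ref{thm:circuit}).

Two limitations should be clear. We do not prove the full conjecture. Also, our lower bound uses Theorem~\ref{thm:flat}, which we quote from the preprint~\cite{OAI26} and do not reprove. All other results that we quote are classical.

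\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} fixes the algebraic notions and Section~\ref{sec:logic} defines the logics. The main results are stated in Section~\ref{sec:main} and reduced to the circuit lower bound in Section~\ref{sec:circuits}. The proof of this bound has three parts. Section~\ref{sec:restrict} simplifies the counting gates, Section~\ref{sec:rigid} establishes the rigidity statement that we need, and Section~\ref{sec:lower} combines the two.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monoids and groups}

Alphabets and groups are finite, and logarithms are in base~2. Let $\eta\colon A^*\to M$ be a morphism into a finite monoid. Its \emph{stability index} is the least $s\geq1$ such that $\eta(A^s)=\eta(A^{2s})$. Then $\eta(A^s)$ is a semigroup, equal to $\eta(A^{st})$ for all $t\geq1$. A \emph{stable group} of $\eta$ is a group contained in $\eta(A^t)$ for some $t\geq 1$. Its identity need not be that of~$M$. A \emph{group language} is a language recognized by a morphism into a group.

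A group is \emph{$m$-solvable} if it is solvable and its order divides a power of~$m$. These groups are closed under subgroups, quotients and extensions. For a group $G$, we write $G'$ for the subgroup generated by the commutators and $G^2$ for the subgroup generated by the squares. Both $G/G'$ and $G/G^2$ are abelian. For a prime $q$, we write $O^q(G)$ for the subgroup generated by the elements of order coprime to~$q$. It is characteristic, and $G/O^q(G)$ is a $q$-group.

We need two standard facts. The second is due to Jordan.

\begin{fct}\label{fct:lift}
Let $\alpha\colon S\to T$ be a morphism of finite semigroups. Every group contained in $\alpha(S)$ is the image of a group contained in $S$.
\end{fct}

\begin{fct}\label{fct:jordan}
A subgroup of $G$ that meets every conjugacy class is equal to $G$.
\end{fct}

\subsection{Decision problems}

Let $\mathcal C$ be a class of languages. Membership asks whether a given regular language belongs to $\mathcal C$. Covering~\cite{PZ18} receives a regular language $L_1$ and a finite family $\Lb_2$ of regular languages. The pair $(L_1,\Lb_2)$ is \emph{$\mathcal C$-coverable} if $L_1$ is contained in a finite union of languages of $\mathcal C$, each of them disjoint from some member of $\Lb_2$. For classes closed under union, separation is the case where $\Lb_2$ has one member.

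\section{Logic and numerical predicates}\label{sec:logic}

\subsection{Counting quantifiers}

Variables range over the positions of a word, and $a(x)$ states that position $x$ carries the letter~$a$. A \emph{numerical predicate} is a relation whose truth depends only on its arguments and on the length of the word. We write \Arb\ for the set of all numerical predicates. Its subset \Reg\ consists of the order and the \emph{modular predicates}, which test a position, or the length, modulo a constant. We call these predicates \emph{regular}.

A \emph{counting quantifier} is given by a set $S\subseteq\mathbb N^{k+2}$. The formula $Q_S(x_1,\dots,x_k)\,y\ \varphi$ holds in a word of length $n$ when $(n,x_1,\dots,x_k,c)\in S$, where $c$ is the number of positions $y$ that satisfy~$\varphi$. As usual, it binds a single variable. Examples are the majority quantifier ($c>n/2$) and the \emph{quantifiers modulo $m$} ($c\equiv i \bmod m$).

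We write $\fomod_m$ for first-order logic with quantifiers modulo the divisors of~$m$, and \fomod\ when all moduli are allowed. The available numerical predicates are given in parentheses.

\begin{theorem}[{\cite{BCST92}, \cite[Chapter VII]{Str94}}]\label{thm:bcst}
A language is definable in $\fomod_m(\Reg)$ if and only if it is regular and all stable groups of its syntactic morphism are $m$-solvable.
\end{theorem}

It follows that $\fomod(\Reg)$ defines the regular languages whose stable groups are solvable. Straubing's conjecture states that every regular language definable in $\fomod_m(\Arb)$ is definable in $\fomod_m(\Reg)$. Its version for all moduli is obtained by erasing the index~$m$.

\subsection{Shallow formulas}

We build formulas in four stages.
\begin{itemize}
\item The \emph{base formulas} are those of $\fomod(\Reg)$.
\item The \emph{inner formulas} are built from base formulas and arbitrary numerical predicates, with Boolean connectives and first-order quantifiers.
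\item The \emph{counting formulas} apply one counting quantifier to an inner formula.
\item The \emph{shallow formulas} are built from inner and counting formulas, with Boolean connectives and first-order quantifiers.
\end{itemize}
Free variables are allowed at every stage. For a prime $q$, the \emph{$q$-shallow} formulas may additionally use quantifiers modulo $q$ at the last stage. A formula is \emph{flat} if the only base formulas in its construction are the atoms $a(x)$. Thus the flat shallow formulas are those in which no counting quantifier lies in the scope of another.

\begin{example}
Take a sentence of $\fomod(\Arb)$ in which each non-regular numerical predicate lies in the scope of at most one modular quantifier. Use as base formulas its maximal subformulas without such predicates. Every other modular quantifier has a non-regular predicate in its scope, so no two of them are nested. The sentence is therefore shallow.
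\end{example}

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $q$ be a prime and let $L$ be a regular language defined by a $q$-shallow sentence $\varphi$.
\begin{enumerate}
\item $L$ is definable in $\fomod(\Reg)$.
\item If $q$ is odd, $m=2q^b$ with $b\geq1$, and $\varphi$ belongs to $\fomod_m(\Arb)$, then $L$ is definable in $\fomod_m(\Reg)$.
\end{enumerate}
\end{theorem}

Before proving it, we record its consequences and state our result on covering.

\subsection{Membership}

Every sentence of $\fomod(\Reg)$ is shallow. Theorems~\ref{thm:bcst} and~\ref{thm:main} therefore give exact characterizations.

\begin{corollary}
A regular language is definable by a shallow sentence if and only if its stable groups are solvable. It is definable by a shallow sentence of $\fomod_6(\Arb)$ if and only if its stable groups are $6$-solvable. Both properties are decidable.
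\end{corollary}

For instance, no shallow sentence defines the word problem of the symmetric group $S_5$, even with majority quantifiers. No $3$-shallow sentence of $\fomod_6(\Arb)$ defines the words over $\{a,b\}$ whose number of letters $a$ is divisible by~5.

\subsection{Covering for group languages}

Let $\eta\colon A^*\to H$ be a surjective morphism onto a group, with stability index~$s$, and let $G=\eta(A^s)$. This subgroup is normal. Indeed, $|\eta(A^t)|$ is non-decreasing in~$t$, so $|\eta(A^{s+1})|=|G|$. Hence $\eta(a)G=\eta(A^{s+1})=G\eta(a)$ for every letter~$a$. It follows that $G'$ and $O^q(G')$ are normal in~$H$.

\begin{theorem}\label{thm:cover}
Let $\mathcal C$ be the class defined by the flat shallow sentences and let $N=G'$. For a language $L_1$ and a finite family $\Lb_2$, all recognized by $\eta$, the following are equivalent:
\begin{enumerate}
\item $(L_1,\Lb_2)$ is $\mathcal C$-coverable;
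\item $(L_1,\Lb_2)$ is $\mathcal C$-coverable by means of sentences whose numerical predicates are regular;
\item for every $h\in\eta(L_1)$, there is $L\in\Lb_2$ such that $\eta(L)\cap hN=\emptyset$.
\end{enumerate}
The same holds for flat $q$-shallow sentences, with $N=O^q(G')$.
\end{theorem}

Finitely many group languages are recognized by a common morphism onto a group, which one can compute. This gives the next corollary.

\begin{corollary}
For first-order logic with arbitrary numerical predicates and non-nested counting quantifiers, covering and separation are decidable on group languages. The word problem of a group $G$, over the alphabet $G$, is definable in this logic if and only if $G$ is abelian.
\end{corollary}

\section{From sentences to circuits}\label{sec:circuits}

\subsection{One-layer circuits}

A gate is \emph{symmetric} if its output depends only on how many of its inputs are equal to~1. Fix a prime~$q$. A \emph{one-layer family} is a sequence of circuits $C_n$ on $n$ Boolean variables, of polynomial size and bounded depth, made of three parts.
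\begin{itemize}
\item The \emph{lower part} reads the variables and has AND, OR and NOT gates.
\item The \emph{middle part} is one layer of symmetric gates that read the lower part. For some fixed $0<\varepsilon<1$ and all large $n$, their fan-in is at most $n^{2-\varepsilon}$.
\item The \emph{upper part} reads the middle part and has AND, OR, NOT and $\mathrm{MOD}_q$ gates.
\end{itemize}
It is a \emph{parity family} if the middle gates are parity gates. Note that a parity gate of fan-in one passes a value from the lower part to the upper part.

Given a group $G$, fix a sequence $g_1,g_2,\dots$ that runs periodically through its elements, with period $|G|$. Define $\pi_n\colon\{0,1\}^n\to G$ by
\[
\pi_n(z)=g_1^{z_1}\cdots g_n^{z_n}.
\]

\begin{theorem}\label{thm:circuit}
Let $G$ be a group and let $C^1,\dots,C^p$ be one-layer families. Suppose that, for every $n$, each $z\in\pi_n\inv(1)$ is accepted by some $C^j_n$. Then there exist $j$ and $n$ such that $C^j_n$ accepts an element of $\pi_n\inv(g)$ for every $g\in O^q(G')$.

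For parity families, $O^q(G')$ may be replaced by $O^q(G^2)$. If the upper parts have no $\mathrm{MOD}_q$ gate, it may be replaced by $G'$.
\end{theorem}

We prove this in Sections~\ref{sec:restrict} to~\ref{sec:lower}. In the rest of this section, we deduce Theorems~\ref{thm:main} and~\ref{thm:cover} from it.

Let $(w_g)_{g\in G}$ be words of the same positive length. They are \emph{interchangeable} for a sentence $\varphi$ if the following holds for each base formula used to build~$\varphi$: its truth does not change when a factor $w_g$, containing no position assigned to a free variable, is replaced by some $w_{g'}$. For $z\in\{0,1\}^n$, let $w(z)$ be the concatenation of $n$ factors, the $i$-th being $w_{g_i}$ if $z_i=1$ and $w_1$ otherwise.

\begin{lemma}\label{lem:translate}
Let $\varphi$ be a $q$-shallow sentence, let the words $w_g$ be interchangeable for $\varphi$, and let $u,v\in A^*$. Some one-layer family accepts exactly the $z$ such that $u\,w(z)\,v\models\varphi$. If $\varphi$ is shallow, there is such a family without $\mathrm{MOD}_q$ gates in its upper part. If $q$ is odd and $\varphi$ belongs to $\fomod_{2q^b}(\Arb)$, there is such a parity family.
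\end{lemma}

\begin{proof}
The length of $u\,w(z)\,v$ is $O(n)$ and is independent of $z$. We build one subcircuit for each formula in the construction of $\varphi$ and each assignment of its free variables.

Numerical predicates become constants. By interchangeability, a base formula depends only on those $z_i$ whose factor contains an assigned position. It therefore has a circuit of bounded size. First-order quantifiers become AND and OR gates. Hence the inner formulas form a lower part. The counting formulas are symmetric gates of fan-in $O(n)$, and the last stage gives the upper part.

For the final assertion, a count $c$ modulo $2q^b$ is determined by its parity and by its residue modulo $q^b$. By Lucas's theorem, this residue is determined by the numbers $\binom{c}{q^i} \bmod q$ for $i<b$. Each of them is computed by $\mathrm{MOD}_q$ gates over AND gates of bounded fan-in, which we place in the upper part.
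\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\eta$ be the syntactic morphism of $L$. In case~(1), let $m$ be a common multiple of the moduli occurring in the base formulas of $\varphi$. In case~(2), $m$ is given. Suppose that the conclusion fails. By Theorem~\ref{thm:bcst}, some $\eta(A^t)$ contains a group $H$ that is not solvable in case~(1), and not $m$-solvable in case~(2).

A base formula with $k$ free variables defines a language of marked words over $A\times 2^{\{1,\dots,k\}}$, and this language is definable in $\fomod_m(\Reg)$. Take the product of the syntactic morphisms of these languages, over all base formulas of $\varphi$. Let $\beta$ be its restriction to unmarked words, which we identify with words of $A^*$. By Theorem~\ref{thm:bcst}, the stable groups of $\beta$ are $m$-solvable. Moreover, words of equal length with the same image under $\beta$ are interchangeable for~$\varphi$.

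Let $s$ be the stability index of $\eta\times\beta$. The first projection of the semigroup $(\eta\times\beta)(A^{st})$ contains $H$. By Fact~\ref{fct:lift}, this semigroup contains a group $\widetilde H$ whose first projection is~$H$. Let $(1_H,e)$ be its identity and put
\[
G=\{g\in H\mid (g,e)\in\widetilde H\}.
\]
The group $G$ is isomorphic to the kernel of the second projection of $\widetilde H$. The image of this projection is $m$-solvable. Consequently, $G$ is not solvable in case~(1), and not $m$-solvable in case~(2). For each $g\in G$, choose $w_g\in A^{st}$ with $\eta(w_g)=g$ and $\beta(w_g)=e$. These words are interchangeable, and $\eta(w(z))=\pi_n(z)$.

In case~(1), put $N=O^q(G')$. If $N$ were trivial, $G$ would be an extension of a $q$-group by an abelian group, hence solvable. In case~(2), put $N=O^q(G^2)$. If $N$ were trivial, $G$ would be an extension of a $q$-group by a $2$-group, hence $m$-solvable. In both cases, we may thus pick $g\in N$ different from the identity.

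Since $\eta$ is the syntactic morphism, there are $u,v\in A^*$ such that exactly one of $uw_1v$ and $uw_gv$ belongs to~$L$. Apply Lemma~\ref{lem:translate} to $\varphi$ or to its negation. We obtain a one-layer family, which is a parity family in case~(2), that accepts all of $\pi_n\inv(1)$ and none of $\pi_n\inv(g)$. This contradicts Theorem~\ref{thm:circuit}. \qed

\subsection{Proof of Theorem~\ref{thm:cover}}

The implication $(2)\Rightarrow(1)$ is immediate.

\paragraph{$(1)\Rightarrow(3)$.}
Let $K_1,\dots,K_p$ be a cover as in~(1) and let $h\in\eta(L_1)$. Choose $u$ with $\eta(u)=h$ and, for each $g\in G$, a word $w_g\in A^s$ with $\eta(w_g)=g$. These words are interchangeable for every flat sentence. If $\pi_n(z)=1$, then $u\,w(z)\in L_1$. By Lemma~\ref{lem:translate} and Theorem~\ref{thm:circuit}, some $K_j$ meets $\eta\inv(hg)$ for every $g\in N$. Take $L\in\Lb_2$ disjoint from $K_j$. Since $\eta$ recognizes $L$, we get $\eta(L)\cap hN=\emptyset$.

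\paragraph{$(3)\Rightarrow(2)$.}
The languages $\eta\inv(hN)$, for $h\in\eta(L_1)$, form a suitable cover, provided that we can define them. Cut a word into factors of length $s$, followed by a remainder of length less than~$s$. The factors and the remainder are first-order definable with regular predicates. It therefore suffices to compute the product of the images $k_1,\dots,k_\ell$ of the factors in $G/N$.

Let $p_i$ be the image of $k_1\cdots k_i$ in the abelian group $G/G'$. It is determined by counting, modulo $|G|$, the factors of each kind among the first~$i$. So it is given by a Boolean combination of flat counting formulas. This finishes the proof when $N=G'$.

Otherwise, choose a map $\sigma\colon G/G'\to G/N$ that picks coset representatives, with $\sigma(1)=1$. Then
\[
k_1\cdots k_\ell=\Bigl(\prod_{i=1}^{\ell}\sigma(p_{i-1})\,k_i\,\sigma(p_i)\inv\Bigr)\,\sigma(p_\ell).
\]
Each term of the product lies in the $q$-group $G'/N$ and is given by flat shallow formulas. We attach it to the first position of the $i$-th factor, and attach the identity to all other positions. Products in a $q$-group are definable with the order and quantifiers modulo~$q$~\cite{STT95}. We obtain a flat $q$-shallow sentence. \qed

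\section{Simplifying the counting gates}\label{sec:restrict}

We fix a group $G$ and one-layer families $C^1,\dots,C^p$, with a common value of~$\varepsilon$. All constants may depend on these data. We write $M=\lfloor n^{\varepsilon/12}\rfloor$.

\subsection{A restriction that preserves the word problem}

The next proposition keeps a word problem of length $M$, and makes the count of each middle gate additive once boundedly many letters are known.

\begin{proposition}\label{prop:restrict}
There is a constant $t$ such that, for all large $n$, some map $\iota\colon G^M\to\{0,1\}^n$ has the following properties.
\begin{enumerate}
\item $\pi_n(\iota(h))=h_1\cdots h_M$ for all $h=(h_1,\dots,h_M)\in G^M$.
\item For each middle gate of $C^1_n,\dots,C^p_n$, there is a set $X$ of at most $t$ indices such that, on $\iota(h)$, each input of the gate depends only on $(h_i)_{i\in X}$ and on at most one further coordinate of~$h$.
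\end{enumerate}
\end{proposition}

\begin{proof}
Let $n^k$ bound the total size of the circuits and let $d\geq1$ bound their depth. We choose a random restriction in two phases.

\smallskip\noindent\emph{First phase.}
This is the classical argument of~\cite{FSS84,Ajt83}. A $\rho$-random restriction leaves each variable free with probability $\rho$, and otherwise gives it a uniform value, independently. H\aa stad's switching lemma~\cite{Has86} states that, under such a restriction, a DNF or CNF of width $w$ has decision tree depth at least $a$ with probability at most $(\kappa\rho w)^a$, for an absolute constant~$\kappa$.

Let $\rho=n^{-\varepsilon/(6d)}$ and choose a constant $a\geq2$ such that $n^k(\kappa\rho a)^a\to0$. Apply $d$ successive $\rho$-random restrictions. An OR or AND of decision trees of depth less than $a$ is a DNF or CNF of width at most~$a$. By induction on the levels, with probability $1-o(1)$, every lower gate ends up with a decision tree of depth less than~$a$. It then depends on at most $2^a$ variables.

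\smallskip\noindent\emph{Second phase.}
Leave each remaining variable free with probability $n^{-1+\varepsilon/3}$, independently, and set the others to~0. Suppose that the first phase succeeded. With each middle gate, associate the graph that joins two variables when some input of the gate depends on both after the first phase. It has at most $4^an^{2-\varepsilon}$ edges. The probability that it has a matching of $b$ edges whose endpoints all remain free is at most
\[
\bigl(4^an^{2-\varepsilon}\,n^{-2+2\varepsilon/3}\bigr)^b=\bigl(4^an^{-\varepsilon/3}\bigr)^b.
\]
Take a constant $b>3k/\varepsilon$. With probability $1-o(1)$, no middle gate has such a matching. For each gate, the endpoints of a maximal matching on the free variables then form a set $Y$ of fewer than $2b$ variables. By maximality, each input of the gate depends on at most one free variable outside~$Y$.

\smallskip\noindent\emph{Definition of $\iota$.}
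Cut $\{1,\dots,n\}$ into $M|G|$ intervals of nearly equal lengths. For $g\in G$ and large $n$, each interval contains at least $n^{1-\varepsilon/12}/(2|G|^2)$ indices $i$ with $g_i=g$. The variables survive the two phases independently, with probability $n^{-1+\varepsilon/6}$. Hence, except with probability at most $M|G|^2\exp(-n^{\varepsilon/12}/(2|G|^2))$, every interval contains, for every $g$, a free variable $z_i$ with $g_i=g$. We fix a restriction with all the above properties.

Group the intervals into $M$ consecutive blocks of $|G|$ intervals. We claim that the free variables of a block can make its product equal to any element of~$G$. Moving the fixed factors to the right, we write this product as $(\prod_i \tilde g_i^{\,z_i})\,c$. Here $i$ ranges over the free indices of the block, $\tilde g_i$ is a fixed conjugate of $g_i$, and $c$ is fixed.

Let $S_j$ be the set of values taken by $\prod_i\tilde g_i^{\,z_i}$ over the first $j$ intervals of the block, with $S_0=\{1\}$. Then $S_{j+1}$ contains $S_j$, and it contains $S_j\tilde g_i$ for each free index $i$ in the next interval. If $S_{j+1}=S_j$, the subgroup $\{g\mid S_jg=S_j\}$ therefore meets every conjugacy class. By Fact~\ref{fct:jordan}, it equals $G$, so $S_j=G$. Thus the sets $S_j$ grow strictly until they reach $G$, which proves the claim.

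For each block and each element of $G$, fix one assignment of the block that extends the restriction and has this element as its product. Let $\iota(h)$ use, on the $i$-th block, the assignment chosen for $h_i$. Property~(1) is clear. Property~(2) holds with $t=2b$, where $X$ is the set of blocks that meet~$Y$.
\end{proof}

\subsection{Low-rank approximations}

Let $U$ be a finite set. A map $h\colon U\times U\to G^M$ is \emph{affine} if each coordinate $h_i(x,y)$ is a function of a single bit $\alpha_i(x)\oplus\beta_i(y)$, where $\alpha_i,\beta_i\colon U\to\{0,1\}$. It is \emph{split} if, moreover, one of $\alpha_i,\beta_i$ is identically zero for each~$i$. We call $h$ \emph{admissible} if it is split, or if it is affine and all our families are parity families.

\begin{lemma}\label{lem:lowrank}
Let $\delta>0$. There is a bound $R_n=2^{(\log n)^{O(1)}}$ with the following property. For all large $n$, every $j$ and every admissible $h$, there is a random matrix over $\F_q$, of rank at most $R_n$, whose entry at each given $(x,y)$ equals $C^j_n(\iota(h(x,y)))$ with probability at least $1-\delta$.
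\end{lemma}

\begin{proof}
Consider a middle gate, with its set $X$, and view its output as a matrix indexed by $(x,y)$. The values of $\alpha_i(x)$ and $\beta_i(y)$ for $i\in X$ partition $U\times U$ into at most $4^t$ rectangles. On each rectangle, every input of the gate is a function of one bit $\alpha_i(x)\oplus\beta_i(y)$.

If $h$ is split, the number of inputs equal to~1 has the form $c(x)+c'(y)$ on the rectangle, with $c(x)\in\{0,\dots,n^2\}$. So the rectangle has at most $n^2+1$ distinct rows. If the gate is a parity gate, its output has the form $c(x)\oplus c'(y)$, since every Boolean function of one bit is affine. So there are at most two distinct rows. In both cases, the matrix of the gate has rank at most $n^3$ for large~$n$.

By Razborov and Smolensky~\cite{Raz87,Smo87}, there is a random polynomial over $\F_q$, of degree $D=(\log n)^{O(1)}$, that agrees with the upper part on each given input with probability at least $1-\delta$. It has $n^{O(D)}$ monomials. Evaluate it entrywise on the matrices of the middle gates. Rank is subadditive under sums and submultiplicative under entrywise products, so the result has rank $n^{O(D)}$.
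\end{proof}

\section{Rigidity of character tables}\label{sec:rigid}

Let $\F$ be an algebraically closed field containing a primitive $r$-th root of unity~$\omega$, where $r\geq2$. Let $H_\ell$ be the matrix $(\omega^{x\cdot y})$, with $x,y\in(\mathbb Z/r\mathbb Z)^\ell$, and put $\lambda=\ell\log r$.

\begin{proposition}\label{prop:rigid}
Let $\delta_0=2^{-132}$ and suppose that $\lambda\geq33$. Every matrix over $\F$ that differs from $H_\ell$ in at most a fraction $\delta_0$ of its entries has rank at least $2^{\sqrt{\lambda/33}}$.
\end{proposition}

We claim no novelty for this kind of statement; see~\cite{Sep26} for the Walsh--Hadamard matrix. We give a proof because we need every $r$ and every characteristic not dividing it. The idea of placing a matrix on a rectangle is due to OpenAI and is described in~\cite[Section~1.4]{Tom26}.

\subsection{Prices of tensors}

Let $J\subseteq\mathbb R^2$ be a finite set of \emph{sites}. A \emph{tensor on $J$} is an element of $\bigotimes_{a\in J}V_a$, where the $V_a$ are finite-dimensional spaces over~$\F$. It is also a tensor on any larger set, with one-dimensional spaces at the new sites. A \emph{restriction} of it is obtained by applying a linear map at each site. Direct sums and tensor products are formed site by site.

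A \emph{spectral point} on $J$ is a map from tensors to non-negative reals that is additive on direct sums, multiplicative on tensor products and non-increasing under restriction, and that maps the scalar tensors $0$ and $1$ to $0$ and~$1$. The \emph{wire} of dimension $D$ between two sites is the tensor $\sum_{i=1}^De_i\otimes e_i$ on these sites. We write $W(J)$ for half the perimeter of the convex hull of~$J$.

The following is the planar case of~\cite[Theorem~1.1]{OAI26}. It is restated over $\mathbb C$ in~\cite[Theorem~A]{LZ26}; see~\cite[Sections~1.2 and~2.2]{Tom26} for arbitrary fields.

\begin{theorem}[\cite{OAI26}]\label{thm:flat}
One can choose a spectral point $\phi_J$ on each finite non-collinear set $J\subseteq\mathbb R^2$ in such a way that:
\begin{enumerate}
\item if $E$ is the wire of dimension $2$ between $a,b\in J$, then $W(J)\log\phi_J(E)$ is the Euclidean distance from $a$ to~$b$;
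\item if $T$ is a tensor on a non-collinear set $I\subseteq J$, then $\phi_I(T)^{W(I)}=\phi_J(T)^{W(J)}$.
\end{enumerate}
\end{theorem}

The \emph{price} of $T$ is $P(T)=W(J)\log\phi_J(T)$, with $P(0)=-\infty$. By~(2), it does not depend on the choice of a set $J$ containing the sites of~$T$. It is additive on tensor products and does not increase under restriction.

A wire of dimension $D$ costs its length times $\log D$. Indeed, its $k$-th tensor power lies between the wires of dimensions $2^{\lfloor k\log D\rfloor}$ and $2^{\lceil k\log D\rceil}$. Finally, $T+T'$ is a restriction of $T\oplus T'$. For tensors on $J$, this gives
\begin{equation}\label{eq:sum}
P(T+T')\leq\max\bigl(P(T),P(T')\bigr)+W(J).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:rigid}}

Let $\theta=\sqrt{33/\lambda}\leq1$ and consider a rectangle of width $\theta$ and height~1. With a matrix $B$ of order $r^\ell$, associate the tensor
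\[
T(B)=\sum_{x,y}B(x,y)\;e_x\otimes e_x\otimes e_y\otimes e_y.
\]
The two copies of $x$ are at the left corners and those of $y$ at the right corners. Write $H_\ell=B+S$, where $S$ has at most $\delta_0r^{2\ell}$ non-zero entries, and let $R=\max(1,\operatorname{rank}B)$.

\paragraph{Upper bound.}
Factor $B(x,y)=\sum_{i\leq R}B_1(x,i)B_2(i,y)$. Put a wire of dimension $r^\ell$ on each vertical side and a wire of dimension $R$ on the bottom side. At the two bottom corners, apply the maps $e_x\otimes e_i\mapsto B_1(x,i)e_x$ and $e_y\otimes e_i\mapsto B_2(i,y)e_y$. The result is $T(B)$. Hence
\[
P(T(B))\leq2\lambda+\theta\log R.
\]

For $S$, add two sites on the vertical axis of the rectangle, at heights $1/4$ and $3/4$. Join each of them to its two nearest corners by wires of dimension $r^\ell$. These four wires have length $\sqrt{1/16+\theta^2/4}\leq1/4+\theta^2/2$. Join the two new sites by a wire indexed by the support of~$S$. At each new site, apply the linear form which checks that the pair on the central wire is the pair $(x,y)$ on the other two wires. At one of them, also multiply by $S(x,y)$. The result is $T(S)$. Hence
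\[
P(T(S))\leq4\lambda\Bigl(\frac14+\frac{\theta^2}2\Bigr)+\frac{2\lambda-132}{2}=2\lambda.
\]
The half-perimeter of the rectangle is at most~2. By~\eqref{eq:sum}, wherever the rectangle is placed,
\begin{equation}\label{eq:upper}
P(T(H_\ell))\leq2\lambda+\theta\log R+2.
\end{equation}

\paragraph{Lower bound.}
Read from bottom to top, $T(H_\ell)$ is the operator $e_x\otimes e_y\mapsto\omega^{x\cdot y}e_x\otimes e_y$. Conjugating one of its two factors by the invertible matrix $H_\ell$ turns it into the permutation $(x,y)\mapsto(x,x+y)$ or $(x,y)\mapsto(x+y,y)$ of the basis. Three such additions, each followed by a negation of the first coordinate, exchange the coordinates:
\[
(x,y)\mapsto(-x,x+y)\mapsto(-y,x+y)\mapsto(y,x).
\]

Stack three rectangles on top of each other, each carrying $T(H_\ell)$. The conjugations, the negations and the composition of consecutive operators are all linear maps at single corners. Therefore the product of the three tensors restricts to two wires of dimension $r^\ell$, along the diagonals of a rectangle of width $\theta$ and height~3. These diagonals have length $\sqrt{9+\theta^2}\geq3+\theta^2/7$. So one of the three tensors has price at least
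\[
2\lambda+\frac{2\lambda\theta^2}{21}\geq2\lambda+3.
\]
With~\eqref{eq:upper}, this gives $\log R\geq1/\theta$, as required. \qed

\section{The lower bound}\label{sec:lower}

We now prove Theorem~\ref{thm:circuit}. Let $\iota$ be given by Proposition~\ref{prop:restrict}; it does not depend on~$q$. For $k\in G$, let $\mu^j_n(k)$ be the probability that $C^j_n$ accepts $\iota(h)$, when $h$ is uniform among the tuples of $G^M$ with product~$k$. We restrict $n$ to an infinite sequence along which all these numbers converge, and write $\mu^j(k)$ for the limits. Let $V=G^2$ for parity families, and $V=G'$ otherwise. In both cases, $G'\subseteq V$.

\begin{proposition}\label{prop:invariant}
If $g\in V$ has order coprime to $q$, then $\mu^j(kg)=\mu^j(k)$ for every $j$ and every $k\in G$.
\end{proposition}

Let us first finish the proof of the theorem. Its hypothesis gives $\sum_j\mu^j(1)\geq1$, so $\mu^j(1)>0$ for some~$j$. By Proposition~\ref{prop:invariant}, $\mu^j$ is constant on $O^q(V)$. For a large $n$ in our sequence, $C^j_n$ therefore accepts an element of $\pi_n\inv(g)$ for every $g\in O^q(V)$. If the upper parts have no $\mathrm{MOD}_q$ gate, we may choose for $q$ a prime that does not divide $|G|$, and then $O^q(V)=V$.

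\begin{proof}[Proof of Proposition~\ref{prop:invariant}]
Fix $j$ and $k$. The sequence $i\mapsto\mu^j(kg^i)$ is periodic. Its least period $r$ divides the order of $g$, so it is coprime to~$q$. Suppose that $r\geq2$. Then the vectors
\[
v_a=\bigl(\mu^j(kg^{a+b})\bigr)_{0\leq b<r},\qquad a\in\mathbb Z/r\mathbb Z,
\]
are pairwise distinct. Let $\F$ be the algebraic closure of $\F_q$ and let $\omega\in\F$ be a primitive $r$-th root of unity. We shall approximate $H_\ell$ by a matrix of low rank.

\smallskip\noindent\emph{Encoding an inner product.}
For bits $\alpha,\beta$ and elements $u,v\in G$, we have
\[
u^{-\alpha}v^{-\beta}u^{\alpha}v^{\beta}=(u\inv v\inv uv)^{\alpha\beta}
\qquad\text{and}\qquad
u^{\alpha}u^{\beta}u^{-(\alpha\oplus\beta)}=(u^2)^{\alpha\beta}.
\]
The use of the first identity is classical in communication complexity~\cite{RTT98}. The element $g$ is a product of commutators or, for parity families, of squares. So $g^{\alpha\beta}$ is a product of boundedly many factors. Each factor is a function of $\alpha$, of $\beta$ or, for parity families only, of $\alpha\oplus\beta$.

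Let $x,y\in\{0,\dots,r-1\}^\ell$. For all $i\leq\ell$ and $1\leq c,c'<r$, use this product with the bits ``$x_i\geq c$'' and ``$y_i\geq c'$''. Concatenate these products and pad with identity elements. For some $\ell=\Omega(M)$, we obtain an admissible map $h$ such that
\[
h_1(x,y)\cdots h_M(x,y)=g^{x\cdot y}.
\]

\smallskip\noindent\emph{Randomization.}
We use Kilian's randomization of products~\cite{Kil88}. Given $0\leq b<r$, put $\rho_0=(kg^b)\inv$ and $\rho_M=1$, and draw $\rho_1,\dots,\rho_{M-1}\in G$ uniformly and independently. Replace $h_i$ by $h'_i=\rho_{i-1}\inv h_i\rho_i$. Every outcome $h'$ is admissible. For fixed $(x,y)$, the tuple $h'(x,y)$ is uniform among those with product $kg^{b+x\cdot y}$. Thus the entry at $(x,y)$ of the matrix $C^j_n(\iota(h'))$ equals~1 with probability $\mu^j_n(kg^{b+x\cdot y})$.

Draw $\tau$ such matrices independently for each $b$. At each entry, compute the $r$ empirical frequencies, choose a nearest vector $v_a$ by a fixed rule, and output $\omega^a$. This applies a fixed function $\Phi\colon\{0,1\}^{r\tau}\to\F$ entrywise to $r\tau$ matrices. The vectors $v_a$ are distinct and $\mu^j_n$ converges to $\mu^j$. Hence, for a large enough constant $\tau$ and all large $n$ in our sequence, the output at each entry is $\omega^{x\cdot y}$ with probability at least $1-\delta_0/2$.

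\smallskip\noindent\emph{Rank.}
Replace each of the $r\tau$ matrices by the random matrix of Lemma~\ref{lem:lowrank}, with error $\delta_0/(2r\tau)$. Write $\Phi$ as a multilinear polynomial over $\F$ and evaluate it entrywise. The result has rank at most
\[
(1+R_n)^{r\tau}=2^{(\log n)^{O(1)}}.
\]
Each of its entries differs from that of $H_\ell$ with probability at most~$\delta_0$. Some outcome therefore differs from $H_\ell$ in at most a fraction $\delta_0$ of the entries. By Proposition~\ref{prop:rigid}, its rank is at least $2^{\Omega(\sqrt M)}=2^{\Omega(n^{\varepsilon/24})}$. This is a contradiction for large~$n$. Hence $r=1$.
\end{proof}

\begin{remark}
When the upper parts have no $\mathrm{MOD}_q$ gate, Lemma~\ref{lem:lowrank} also holds over~$\mathbb C$, by the probabilistic polynomials of~\cite{BRS91}. For shallow sentences, Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:cover} thus need only the complex case of Theorem~\ref{thm:flat}.
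\end{remark}

\section{Conclusion}

Arbitrary numerical predicates add no regular language to \fomod\ or to $\fomod_6$, as long as each of their occurrences lies under at most one modular quantifier. When counting quantifiers are not nested, they do not help to cover or separate group languages either.

The argument has two clear boundaries. First, a quantifier that counts pairs of positions gives gates of quadratic fan-in, for which the second phase of Proposition~\ref{prop:restrict} fails. Two nested modular quantifiers can already count pairs. Second, we exclude new primes for the modulus $2q^b$ because parity gates stay simple under the substitution $\alpha\oplus\beta$. We know no analogue for odd primes. For a modulus such as 15, we therefore obtain that the stable groups are solvable, but not that their orders divide a power of~15.

\begin{thebibliography}{BCST92}

\bibitem[Ajt83]{Ajt83} M.~Ajtai. $\Sigma^1_1$-formulae on finite structures. \emph{Ann. Pure Appl. Logic} 24, 1983.

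\bibitem[BCST92]{BCST92} D.~A.~M. Barrington, K.~Compton, H.~Straubing and D.~Th\'erien. Regular languages in $NC^1$. \emph{J. Comput. Syst. Sci.} 44, 1992.

\bibitem[BRS91]{BRS91} R.~Beigel, N.~Reingold and D.~Spielman. The perceptron strikes back. \emph{Structure in Complexity Theory}, 1991.

\bibitem[BST90]{BST90} D.~A.~M. Barrington, H.~Straubing and D.~Th\'erien. Non-uniform automata over groups. \emph{Inf. Comput.} 89, 1990.

\bibitem[CH05]{CH05} A.~Chattopadhyay and K.~A. Hansen. Lower bounds for circuits with few modular and symmetric gates. \emph{ICALP}, 2005.

\bibitem[CW09]{CW09} A.~Chattopadhyay and A.~Wigderson. Linear systems over composite moduli. \emph{FOCS}, 2009.

\bibitem[FSS84]{FSS84} M.~Furst, J.~B. Saxe and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Math. Systems Theory} 17, 1984.

\bibitem[H\aa s86]{Has86} J.~H\aa stad. Almost optimal lower bounds for small depth circuits. \emph{STOC}, 1986.

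\bibitem[Kil88]{Kil88} J.~Kilian. Founding cryptography on oblivious transfer. \emph{STOC}, 1988.

\bibitem[KP97]{KP97} M.~Krause and P.~Pudl\'ak. On the computational power of depth-2 circuits with threshold and modulo gates. \emph{Theor. Comput. Sci.} 174, 1997.

\bibitem[LZ26]{LZ26} Y.~Liu and H.~Zhou. Exponential lower bounds on exact stabilizer rank of magic states. arXiv:2612.02236, 2026.

\bibitem[MT98]{MT98} A.~Maciel and D.~Th\'erien. Threshold circuits of small majority-depth. \emph{Inf. Comput.} 146, 1998.

\bibitem[OAI26]{OAI26} OpenAI. Euclidean geometry in the asymptotic spectrum of tensors. Preprint, November 24, 2026.

\bibitem[PRW19]{PRW19} T.~Place, V.~Ramanathan and P.~Weil. Covering and separation for logical fragments with modular predicates. \emph{Log. Methods Comput. Sci.} 15(2), 2019.

\bibitem[PZ18]{PZ18} T.~Place and M.~Zeitoun. The covering problem. \emph{Log. Methods Comput. Sci.} 14(3), 2018.

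\bibitem[Raz87]{Raz87} A.~A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math. Notes} 41, 1987.

\bibitem[Raz89]{Raz89} A.~A. Razborov. On rigid matrices. Manuscript, in Russian, 1989.

\bibitem[RS07]{RS07} A.~Roy and H.~Straubing. Definability of languages by generalized first-order formulas over $(\mathbb N,+)$. \emph{SIAM J. Comput.} 37, 2007.

\bibitem[RTT98]{RTT98} J.-F. Raymond, P.~Tesson and D.~Th\'erien. An algebraic approach to communication complexity. \emph{ICALP}, 1998.

\bibitem[Sep26]{Sep26} Separating $\mathsf{PH}^{cc}$ from $\mathsf{PSPACE}^{cc}$ via Walsh--Hadamard rigidity. arXiv:2612.21418, 2026.

\bibitem[Smo87]{Smo87} R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. \emph{STOC}, 1987.

\bibitem[Str94]{Str94} H.~Straubing. \emph{Finite Automata, Formal Logic, and Circuit Complexity}. Birkh\"auser, 1994.

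\bibitem[STT95]{STT95} H.~Straubing, D.~Th\'erien and W.~Thomas. Regular languages defined with generalized quantifiers. \emph{Inf. Comput.} 118, 1995.

\bibitem[Tom26]{Tom26} T.~S. Tomar. Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720, 2026.

\end{thebibliography}
\end{document}
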